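\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\n{\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A short construction of horizontal diffusion]
{A short construction of horizontal diffusion in $C^1$ path space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Horizontal diffusion, damped parallel transport, parallel coupling,
stochastic differential equation in Hilbert space, Ricci curvature}

\begin{abstract}\noindent
We give a short proof of the theorem of Arnaudon, Coulibaly and Thalmaier on
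existence and uniqueness of horizontal diffusion. The whole family of
diffusions is obtained from one locally Lipschitz stochastic differential
equation in the Hilbert space of $H^1$ paths, and the same proof covers
time-dependent generators. The original statement also asserts that on a
complete manifold all members of the family have the same lifetime. We show
that this can fail, construct the family up to its maximal lifetime, and
recover the assertion when the Bakry--\'Emery tensor is bounded below.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}\label{Section1}

Let $L=\Delta/2+Z$ be a diffusion operator on a Riemannian manifold $M$ and
let $\varphi$ be a $C^1$ path in $M$. Can one start an $L$-diffusion $X(u)$ at
each point $\varphi(u)$ so that the particles keep forming a $C^1$ path, whose
stretching is governed by the Ricci curvature and $\n Z$ alone? Arnaudon,
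Coulibaly and Thalmaier \cite[Theorems 2.1 and 3.1]{ACT} answered this
question by solving
\begin{equation}\label{ODE}
\partial_uX_t(u)=W(X(u))_t\,\dot\varphi(u),
\end{equation}
where $W$ is the damped parallel translation and $X(0)=X^0$ is a given
$L$-diffusion. They called the solution horizontal diffusion, and showed that
it satisfies the It\^o equation
\begin{equation}\label{SDE}
d^\n X_t(u)=P_{0,u}^{X_t(\cdot)}\,d_mX^0_t+Z(X_t(u))\,dt,
\end{equation}
in which the noise of $X^0$ is parallel transported along the curve
$X_t(\cdot)$.

Their proof discretizes $u$ and chains parallel couplings in the sense of
Kendall \cite{Kendall}. It uses a distance estimate for these couplings, a
commutation formula for covariant It\^o differentials, a Cauchy estimate as
the mesh tends to zero, and a regularity argument for the limit.
Equation~\eqref{SDE} comes last, by way of an auxiliary connection and the
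topology of semimartingales. We know of no other proof. The random walk
method of Kuwada \cite{Kuwada} gives the parallel coupling of two particles
rather than a $C^1$ family.

In this paper we start from \eqref{SDE}. Parallel transport along a curve
solves a linear differential equation involving one derivative of the curve,
so it is a locally Lipschitz map from $H^1$ to $H^1$. Hence \eqref{SDE} is a
stochastic differential equation in a Hilbert space, with finite-dimensional
noise, to which Picard's theorem applies. On $H^1$, differentiation in $u$ is
a bounded operator and passes under the stochastic integral. The resulting
linear equation is that of the damped translation, because Hessians are
symmetric. None of the approximation arguments listed above is needed. Beyond
Picard's theorem we use only Whitney's embedding theorem, It\^o calculus and
the Weitzenb\"ock formula. The embedding need not be isometric, so a moving
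metric costs almost nothing (Section~\ref{Section3}).

One clause of the original statement has to be corrected. It is claimed in
\cite{ACT} that, if $M$ is complete, the family exists for all $u\in\R$ up to
the lifetime of $X^0$. This is false already for $M=\R$
(Section~\ref{Section4}). We construct the family on its maximal domain, with
no assumption on completeness or curvature, so that the original statement
follows in every case in which it is true. We also show that it is true under
the curvature bounds assumed in the applications to optimal transport in
\cite[Section~4]{ACT}.

Several ingredients are borrowed. Regarding a stochastic flow as one equation
in a Sobolev space of maps is a method of Elworthy \cite{Elworthy}, developed
for loop spaces by Brze\'zniak and Elworthy \cite{BE}. Related deformations of
Brownian motion were constructed by Driver \cite{Driver}, Hsu \cite{Hsu95} and
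Norris \cite{Norris}. Lemma~\ref{L1} is the classical computation behind
derivative formulas for the heat semigroup, see \cite{ELL,Hsu}, and the
argument that keeps the solution on $M$ is adapted from
\cite[Section~1.2]{Hsu}. The uniqueness proof follows the Gronwall scheme of
\cite{ACT}, with a shorter derivation of its main estimate. Preventing
explosion by bounding the length of a transported curve is an idea from Li's
work on strong $1$-completeness \cite{Li}.

\section{Horizontal diffusion through $H^1$ path space}\label{Section2}

Let $(M,g)$ be a smooth Riemannian manifold with Levi-Civita connection $\n$,
let $Z$ be a smooth vector field, and put
$$
L=\tfrac12\Delta+Z,\qquad \Ric^Z(w,w)=\Ric(w,w)-2g(\n_wZ,w).
$$
All processes are adapted to one filtration satisfying the usual conditions,
and lifetimes are positive predictable stopping times. An $L$-diffusion is a
continuous process $Y$ such that $f(Y)-\int Lf(Y)\,dt$ is a local martingale,
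up to the lifetime, for every smooth $f$. Its It\^o differential is then
$d^\n Y=d_mY+Z(Y)\,dt$, where $d_mY$ is the martingale part. The damped
parallel translation $W(Y)_t\colon T_{Y_0}M\to T_{Y_t}M$ is defined by
\begin{equation}\label{W}
DW(Y)=\Bigl(\n_{W(Y)}Z-\tfrac12\Ric^\sharp W(Y)\Bigr)dt,\qquad W(Y)_0=\Id.
\end{equation}
Here $DJ=P\,d(P^{-1}J)$, with $P$ the parallel translation along $Y$.

Fix a $C^1$ path $\varphi\colon\R\to M$ and an $L$-diffusion $X^0$ started at
$\varphi(0)$, with explosion time $\xi$. We write $\partial$ for $\partial_u$.

\begin{definition}\label{D1}
Let $I$ be an interval containing $0$. A \emph{horizontal diffusion} over $I$
with lifetime $\eta\le\xi$ is a family $(Y_t(u))_{t<\eta}$, $u\in I$, of
$L$-diffusions which is almost surely continuous in $(t,u)$ and $C^1$ in $u$,
and which satisfies $Y(0)=X^0$, $Y_0(u)=\varphi(u)$ and, for each $u$,
equation~\eqref{ODE}.
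\end{definition}

\begin{thm}\label{T1}
Let $I$ be a compact interval containing $0$.

{\rm a)} There is a horizontal diffusion $X$ over $I$, with a lifetime
$\zeta_I$, such that almost surely on $\{\zeta_I<\infty\}$ the set
$\{X_t(u):t<\zeta_I,\ u\in I\}$ is not relatively compact in $M$. The
derivative $\partial X$ is continuous in $(t,u)$, and each $X(u)$ satisfies
\eqref{SDE}, where $P_{0,u}^{X_t(\cdot)}$ is the parallel transport from
$X_t(0)$ to $X_t(u)$ along $X_t(\cdot)$.

{\rm b)} Every horizontal diffusion over $I$ has lifetime $\eta\le\zeta_I$ and
is indistinguishable from $X$ on $[0,\eta[\,\times I$.

{\rm c)} Almost surely $\zeta_{[-1/j,1/j]}\uparrow\xi$ as $j\to\infty$. If $M$
is complete and $\Ric^Z\ge kg$ for some $k\in\R$, then $\zeta_I=\xi$ for
every $I$.
\end{thm}

\begin{remark}\label{R1}
By b), the families for different intervals are consistent. Therefore a
horizontal diffusion on $[0,\xi[\,\times\R$, as asserted in
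\cite[Theorem~2.1]{ACT}, exists if and only if $\zeta_I=\xi$ for all $I$. It
is then unique and satisfies \eqref{SDE}. By c), this is the case on every
compact manifold, and on every complete manifold with $\Ric^Z$ bounded below.
\end{remark}

We shall use Picard's theorem in the following form, see \cite{Metivier}.

\begin{prop}\label{Picard}
Let $E$ be a separable Hilbert space and $N$ a continuous local martingale in
$\R^n$ with $d\langle N^i\rangle\le C\,dt$. Let
$F_0(t,\cdot),\dots,F_n(t,\cdot)\colon E\to E$ be progressively measurable
random maps which are $C$-Lipschitz and satisfy $\|F_i(t,0)\|\le C$. Then
$$
dx_t=F_0(t,x_t)\,dt+\sum_{i=1}^nF_i(t,x_t)\,dN^i_t
$$
has a continuous adapted solution for each initial point. It is unique, also
among solutions defined only up to a stopping time.
\end{prop}

Choose a smooth embedding $\iota\colon M\to\R^n$, an open neighbourhood $U$ of
its image, and a smooth retraction $\pi$ of $U$ onto the image. We regard
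points and tangent vectors of $M$ as elements of $\R^n$. The Euclidean norm is
$|\cdot|$ and the Riemannian norm is $|\cdot|_g$. For $x\in M$ and a
$g$-orthonormal basis $(e_j)$ of $T_xM$, put
$$
a(x)=\sum_je_je_j^*,\qquad b(x)=L\iota(x),\qquad A_x=(\n d\iota)_x .
$$
The Hessian $A_x\colon T_xM\times T_xM\to\R^n$ is \emph{symmetric}. Extend it
to $\R^n\times\R^n$ by projecting both arguments orthogonally onto $T_xM$, and
then extend $a,b,A$ to $U$ by composition with $\pi$. A prime denotes the
differential of a function on $U$. By the chain rule, the operator
$\hat L=\frac12a^{ij}\partial_{ij}+b^i\partial_i$ on $U$ satisfies
$(\hat Lf)|_M=L(f|_M)$. So an $M$-valued process $Y$ is an $L$-diffusion
exactly when
\begin{equation}\label{N}
N^Y:=Y-Y_0-\int b(Y)\,dt\ \text{ is a local martingale with bracket }
\int a(Y)\,dt,
\end{equation}
and then $dN^Y=d_mY$. The next lemma contains all the geometry we need.

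\begin{lemma}\label{L1}
{\rm a)} A parallel vector field $w$ along an $H^1$ curve $\gamma$ in $M$
satisfies $\partial w=A_\gamma(\partial\gamma,w)$.

{\rm b)} If $Y$ is an $L$-diffusion and $J=W(Y)w$ with $w\in T_{Y_0}M$, then
\begin{align}
dJ&=A_Y(J,dN^Y)+b'(Y)J\,dt,\label{J}\\
d|J|_g^2&=-\Ric^Z(J,J)\,dt.\label{normJ}
\end{align}
\end{lemma}

\begin{proof}
Part a) is the product rule for $d\iota(w)$, and \eqref{normJ} is immediate
from \eqref{W}. For a $1$-form $\theta$, the Stratonovich product rule reads
$d(\theta(J))=\theta(DJ)+(\n_{\circ dY}\theta)(J)$. Since $DJ$ has finite
variation, its It\^o form is
\begin{equation}\label{Ito}
d(\theta(J))=\theta(DJ)+(\n_{d_mY}\theta)(J)
+\bigl(\tfrac12\tr\n^2\theta+\n_Z\theta\bigr)(J)\,dt.
\end{equation}
Take $\theta=df$ and insert \eqref{W}. The Weitzenb\"ock formula
$\tr\n^2df=d\Delta f+df\circ\Ric^\sharp$ and the identity
$d(Zf)(J)=(\n_Zdf)(J)+df(\n_JZ)$ reduce the drift to $(dLf)(J)\,dt$. For
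$f=\iota$ this is \eqref{J}, by the symmetry of $A$.
\end{proof}

Let $Y$ be a horizontal diffusion over $I$. If $\Ric^Z\ge kg$ on
$Y([0,t]\times I)$, then \eqref{normJ} gives
\begin{equation}\label{speed}
|\partial Y_t(u)|_g\le e^{-kt/2}\,|\dot\varphi(u)|_g,
\end{equation}
first for rational $u$ and then, by continuity, for all $u\in I$.

\begin{proof}[Proof of Theorem~\textup{\ref{T1}}]
Put $N=N^{X^0}$ and $H=H^1(I,\R^n)$. Recall that $H^1(I)$ embeds continuously
in $C(I)$, and that multiplication is continuous from $H^1\times H^1$ to $H^1$
and from $H^1\times L^2$ to $L^2$. Constants $C$ may change from line to line.

\smallbreak
A. {\it Existence.}

\smallbreak
\noindent{\bf Step 1 } We solve an equation in $H$. For $x\in H$ with
$x(I)\subset U$, define $Q(x)\in H^1(I,\R^{n\times n})$ by
\begin{equation}\label{Q}
\partial Q=\Theta(x)\,Q,\qquad Q(0)=\Id,\qquad\text{where }\
\Theta(x)=A_x\bigl(\partial(\pi\circ x),\,\cdot\,\bigr).
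\end{equation}
By Lemma~\ref{L1}\,a), the restriction of $Q(x)(u)$ to $T_{\pi(x(0))}M$ is the
parallel transport along $\pi\circ x$. The equation is
\begin{equation}\label{H}
dX_t=Q(X_t)\,dN_t+b(X_t)\,dt,\qquad X_0=\varphi|_I .
\end{equation}

Exhaust $U$ by relatively compact open sets $U_p$ with
$\overline{U_p}\subset U_{p+1}$, and let
$$
\cO_p=\{x\in H:\ x(I)\subset U_p,\ \|x\|_H<p\},
$$
with $p$ so large that $\varphi|_I\in\cO_p$. Smooth functions on $U$ are
bounded and Lipschitz on $\overline{U_p}$. Hence $x\mapsto b\circ x\in H$,
whose derivative in $u$ is $b'(x)\partial x$, and $x\mapsto\Theta(x)\in L^2$
are bounded and Lipschitz on $\cO_p$. Gronwall's lemma gives, for
$x,y\in\cO_p$,
$$
\|Q(x)\|_\infty\le C,\qquad
\|Q(x)-Q(y)\|_\infty\le C\|\Theta(x)-\Theta(y)\|_{L^1}\le C\|x-y\|_H .
$$
By \eqref{Q} the same bounds hold for $\partial Q$ in $L^2$. Thus both
coefficients of \eqref{H} are bounded and Lipschitz on $\cO_p$.

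We localize in the usual way. Multiply the coefficients by a Lipschitz cutoff
equal to $1$ on $\cO_p$ and to $0$ outside $\cO_{p+1}$, stop $N$ when $X^0$
leaves $U_p$, and apply Proposition~\ref{Picard}. Let $\tau_p$ be the minimum
of $p$, the exit time of $X^0$ from $U_p$, and the exit time of the solution
from $\cO_p$. The solutions are consistent and $0<\tau_p<\tau_{p+1}$. We
obtain a continuous $H$-valued solution $X$ of \eqref{H} on $[0,\zeta[$, where
$\zeta=\zeta_I:=\lim\tau_p\le\xi$.

\smallbreak
\noindent{\bf Step 2 } We show that each $X(u)$ is an $L$-diffusion on $M$
satisfying \eqref{SDE}. Evaluation at $u$ is a bounded operator on $H$, so it
commutes with the integrals:
\begin{equation}\label{Hu}
dX_t(u)=Q(X_t)(u)\,dN_t+b(X_t(u))\,dt.
\end{equation}
For $u=0$ this reads $dX(0)=dN+b(X(0))\,dt$. As $X^0$ solves the same
equation, $X(0)=X^0$. Therefore $Q(X_t)(u)$ maps $T_{X^0_t}M$ isometrically
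onto $T_{\pi(X_t(u))}M$, and the martingale part of \eqref{Hu} has bracket
$$
Q(X_t)(u)\,a(X^0_t)\,Q(X_t)(u)^*\,dt=a(X_t(u))\,dt.
$$
So $X(u)$ is an $\hat L$-diffusion in $U$.

Let $r(y)=y-\pi(y)$. With $(e_j)$ an orthonormal basis of $T_{\pi(y)}M$,
$$
\hat L|r|^2(y)=2\,r(y)\cdot\hat Lr(y)+\sum_j|r'(y)e_j|^2 .
$$
Since $r$ vanishes on $M$, we have $\hat Lr(\pi(y))=0$ and $r'(\pi(y))e_j=0$.
The functions $\hat Lr$ and $r'$ are Lipschitz on compact sets, whence
$\hat L|r|^2\le C|r|^2$ on $U_p$. Stopped at $\tau_p$, the process
$e^{-Ct}|r(X_t(u))|^2$ is thus a non-negative supermartingale started at $0$,
and it vanishes. By continuity, almost surely $X_t(u)\in M$ for all $(t,u)$.
Now \eqref{N} shows that $X(u)$ is an $L$-diffusion, with
\begin{equation}\label{Nu}
dN^{X(u)}=Q(X)(u)\,dN=P_{0,u}^{X_t(\cdot)}\,d_mX^0 .
\end{equation}
This is \eqref{SDE}.

\smallbreak
\noindent{\bf Step 3 } We prove $C^1$ regularity and \eqref{ODE}. Apply the
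bounded operator $\partial\colon H\to L^2$ to \eqref{H}. By \eqref{Q} and
$\pi\circ X=X$, the $L^2$-valued process $J=\partial X$ solves
\begin{equation}\label{lin}
dJ=A_X\bigl(J,Q(X)\,dN\bigr)+b'(X)J\,dt
=\sum_i\Lambda_iJ\,dN^i+\Lambda_0J\,dt,
\end{equation}
with $J_0=\dot\varphi$. Here $\Lambda_0=b'(X)$ and
$\Lambda_i=A_X(\,\cdot\,,Q(X)\epsilon_i)$, where $(\epsilon_i)$ is the standard
basis of $\R^n$. Up to time $\tau_p$ the $\Lambda_i$ are bounded in
$H^1(I,\R^{n\times n})$, so they act as uniformly bounded operators on both
$L^2$ and $H^1$. By Proposition~\ref{Picard}, equation \eqref{lin} therefore
has a continuous solution $V$ \emph{with values in}
$H^1(I,\R^{n\times n})$ and with $V_0\equiv\Id$.

Multiplication by $\dot\varphi$ is bounded from $H^1$ to $L^2$. So
$V\dot\varphi$ solves \eqref{lin} in $L^2$ with initial value $\dot\varphi$,
and uniqueness gives
$$
\partial X_t=V_t\,\dot\varphi,\qquad t<\zeta.
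$$
The right-hand side is continuous in $(t,u)$. In particular $X_t$ is $C^1$.
Finally, evaluate the equation for $V$ at $u$. In view of \eqref{Nu}, the
process $V(u)\dot\varphi(u)$ solves the linear equation \eqref{J} for
$Y=X(u)$. By Lemma~\ref{L1}\,b), so does $W(X(u))\dot\varphi(u)$, with the same
initial value. The two coincide, which is \eqref{ODE}.

\smallbreak
\noindent{\bf Step 4 } Suppose that $\zeta<\infty$ and that
$X([0,\zeta[\,\times I)$ lies in a compact subset of $M$. On this set $\Ric^Z$
is bounded below, so \eqref{speed} bounds $\|X_t\|_H$ for $t<\zeta$. For some
$p>\zeta$ we then have $X_t\in\cO_p$, and in particular $X^0_t\in U_p$, for all
$t<\zeta$. This contradicts $\tau_p<\zeta$, and a) is proved.

\smallbreak
B. {\it Uniqueness.}
Let $Y$ be a horizontal diffusion over $I$ with lifetime $\eta$. Let
$\tau<\eta\wedge\zeta$ be a bounded stopping time such that $X$ and $Y$ map
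$[0,\tau]\times I$ into a fixed compact subset of $M$. By joint continuity,
a sequence of such times increases to $\eta\wedge\zeta$. Put
$$
\delta(u)=\E\sup_{t\le\tau}|X_t(u)-Y_t(u)|^2 .
$$
Fix $u$ and drop it from the notation; the constants below do not depend on
it. Formula \eqref{N} expresses the martingale parts through the paths, and
gives
\begin{equation}\label{bracket}
\E\sum_i\bigl\langle (N^X-N^Y)^i\bigr\rangle_\tau
=\E|N^X_\tau-N^Y_\tau|^2\le C\delta(u).
\end{equation}
By \eqref{speed}, $J=\partial X$ and $\tilde J=\partial Y$ are bounded by a
constant up to time $\tau$, and by \eqref{J},
\begin{align*}
d(J-\tilde J)&=\bigl(A_X(J,\cdot)-A_Y(\tilde J,\cdot)\bigr)dN^X
+\bigl(b'(X)J-b'(Y)\tilde J\bigr)dt\\
&\quad+A_Y\bigl(\tilde J,d(N^X-N^Y)\bigr).
\end{align*}
The first two integrands are at most $C(|J-\tilde J|+|X-Y|)$, and the last
term is controlled by \eqref{bracket}. Doob's inequality and Gronwall's lemma
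in $t$ yield $\E\sup_{t\le\tau}|J_t-\tilde J_t|^2\le C\delta(u)$.

Since $X(0)=Y(0)$, integration in $u$ gives
$\delta(u)\le C\,\bigl|\int_0^u\delta(v)\,dv\bigr|$, so $\delta=0$. By
continuity, $X$ and $Y$ are indistinguishable on $[0,\eta\wedge\zeta[\,\times I$.
On $\{\zeta<\eta\}$ the family $X$ would stay in the compact set
$Y([0,\zeta]\times I)$, which a) forbids. This proves b).

\smallbreak
C. {\it Lifetime.}
Let $\ell_I$ be the length of $\varphi|_I$. The curve $X_t(\cdot)$ passes
through $X^0_t$. By \eqref{speed}, its length is at most $e^{-kt/2}\ell_I$ as
long as the family has stayed in a region where $\Ric^Z\ge kg$.

Suppose that $M$ is complete and that this bound holds everywhere. On
$\{\zeta_I<\xi\}$ the family stays within bounded distance of the compact set
$X^0([0,\zeta_I])$, hence in a compact set. By a), this event is null.

In general, $\zeta_{[-1/j,1/j]}$ is non-decreasing in $j$ by b). Fix a sample
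point, a time $T<\xi$, and a compact neighbourhood $K$ of $X^0([0,T])$. Let
$I=[-1/j,1/j]$. For large $j$, the length bound places $X_t(I)$ in the interior
of $K$ at any time $t\le T$ up to which the family has stayed in $K$. By
continuity the family does not leave $K$ before $T\wedge\zeta_I$, and a) forces
$\zeta_I>T$.
\end{proof}

\section{Horizontal diffusion for a time-dependent generator}\label{Section3}

Now let $L(t)=\frac12\Delta^t+Z(t)$, where $\Delta^t$ is the Laplacian of a
metric $g(t)$. We assume that $g$, $Z$ and their spatial derivatives are $C^1$
in $(t,x)$. As in \cite[Section~3]{ACT}, the differentials $d^\n$ and $D$ are
formed at time $t$ with the Christoffel symbols of the Levi-Civita connection
$\n^t$ of $g(t)$, and $W$ is defined by \eqref{W} with $\n^t$, $\Ric^t$ and
$Z(t)$. Definition~\ref{D1} then applies to $L(t)$-diffusions. Put
$$
\Ric^Z_t(w,w)=\Ric^t(w,w)-\dot g(t)(w,w)-2g(t)\bigl(\n^t_wZ(t),w\bigr).
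$$

\begin{thm}\label{T2}
Theorem~\textup{\ref{T1}} holds for $L(t)$, with the parallel transport in
\eqref{SDE} taken with respect to $g(t)$. The condition in {\rm c)} becomes:
every $g(t)$ is complete, and $\Ric^Z_t\ge k\,g(t)$ with a constant $k$ on each
bounded time interval.

If $Z=0$ and $\dot g=\Ric$, then almost surely, for all $t<\zeta_I$ and
$u\in I$,
\begin{equation}\label{isom}
|\partial X_t(u)|_{g(t)}=|\dot\varphi(u)|_{g(0)} .
\end{equation}
If moreover every $g(t)$ is complete, then $\zeta_I=\xi$.
\end{thm}

\begin{proof}
Keep $\iota$, $U$ and $\pi$, and define $a_t$, $b_t$, $A_t$ and $Q_t$ from
$g(t)$ and $Z(t)$. Formula \eqref{Ito} holds with $\n^t$, because the explicit
time dependence of $\n^t\theta$ has finite variation and adds no bracket. The
Weitzenb\"ock formula is applied at fixed $t$, so \eqref{J} is unchanged. In
\eqref{normJ} the extra term $\dot g(J,J)\,dt$ appears, and it is included in
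$\Ric^Z_t$. This gives \eqref{speed}, with the norm of $g(t)$ on the left and
that of $g(0)$ on the right. It also gives \eqref{isom} for any horizontal
diffusion when $\Ric^Z_t=0$.

On compact subsets of space-time, all bounds and Lipschitz constants are
uniform and the metrics are uniformly equivalent. Parts A and B, and the last
paragraph of part C, therefore apply as written.

For the complete case in part C we need one more fact: given a compact set
$K_0$ and $R,T>0$, the curves which meet $K_0$ and have $g(t)$-length at most
$R$ for some $t\le T$ all lie in one compact set. To see this, fix $s\le T$.
The closed $(2R+1)$-neighbourhood $K_s$ of $K_0$ for $g(s)$ is compact, so
$g(t)\ge g(s)/4$ on $K_s$ for $t$ near $s$. For these $t$, such a curve cannot
leave $K_s$. It remains to cover $[0,T]$ by finitely many of these time
neighbourhoods.
\end{proof}

\begin{remark}
The contraction estimates of \cite[Theorem~4.1]{ACT} assume complete metrics
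and $\Ric^Z_t\ge k\,g(t)$. Theorem~\ref{T2} provides the horizontal diffusion
that they require, with lifetime $\xi$.
\end{remark}

\section{Explosion along the initial path}\label{Section4}

We finally show that completeness alone does not give $\zeta_I=\xi$.

\begin{prop}
Let $M=\R$ with its usual metric, $Z(x)=x^2$ and $\varphi(u)=u$. Then
$\zeta_{[0,j]}\to0$ almost surely as $j\to\infty$. In particular, there is no
horizontal diffusion on $[0,\xi[\,\times\R$.
\end{prop}

\begin{proof}
Parallel transport is trivial here. By \eqref{SDE}, the difference
$y_t=X_t(j)-X^0_t$ solves the Riccati equation $\dot y=y^2+2X^0y$ with $y_0=j$.
Hence
$$
y_t=\frac{j\,\dot S_t}{1-jS_t},\qquad\text{where }\
S_t=\int_0^t\exp\Bigl(2\int_0^sX^0_v\,dv\Bigr)ds .
$$
So $S_t<1/j$ for all $t<\zeta_{[0,j]}$. Since $S_t>0$ for $0<t<\xi$, the first
claim follows. The second follows from Theorem~\ref{T1}\,b).
\end{proof}

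\begin{remark}
Assuming that $L$-diffusions do not explode is not enough either. On Euclidean
space, \eqref{SDE} says that $X$ is the image of $\varphi$ under the flow of an
equation with additive noise. For $Z(z)=z^2$ on $\mathbb{C}$, each fixed
starting point has infinite lifetime, while Leimbach and Scheutzow \cite{LS}
show that suitable segments explode in finite time with positive probability.
\end{remark}

\end{document}
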